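\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{sloppy}

\title{Generation and steering of spatial gap solitons over
exponentially long distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that immobile and moving gap solitons of small amplitude
$\eps$ can be launched in a lattice of finite depth so that they keep
their shape and direction over {\em distances of order $e^{c/\eps}$},
with input errors growing at most algebraically. Under one condition on
the band edges, the power and the velocity can be chosen independently,
apart from isolated resonant velocities. We verify this condition for
the optically-induced lattice in which gap-soliton steering was
observed, and prove that the steering there is {\em anomalous}.
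\end{abstract}

\maketitle

A nonlinear periodic medium can trap a wave inside a forbidden gap of
its linear spectrum. The resulting {\em gap solitons}~\cite{mills} have
been seen in fiber gratings, waveguide arrays, and Bose-Einstein
condensates~\cite{exp}. Neshev {\em et al.}~\cite{neshev} generated
immobile and slow gap solitons in an optically-induced lattice by a
two-beam technique~\cite{twobeam}, and found that a tilt of the lattice
deflects them in the opposite direction. Their evidence came from
experiments and simulations for a 15~mm crystal. How far such control
extends is not obvious, because a moving soliton radiates, and a gap
soliton couples resonantly to the bands on both sides of its gap.

Three kinds of rigorous results are available for moving solitons of
amplitude $\eps\ll1$. (i)~The envelope equation is valid for
$z=O(\eps^{-2})$, i.e. for a bounded number of diffraction
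lengths~\cite{bstu}. (ii)~Traveling pulses with algebraically small
tails exist on algebraically long intervals~\cite{ps}. For a periodic
wave equation, Dohnal, Pelinovsky, and Schneider~\cite{dps} obtained
particular solutions of this type lasting for times $\eps^{-N}$, and
left open whether the exponential estimates known for homogeneous
media~\cite{gs} survive in a lattice. (iii)~For the single-band discrete
model, Bernier and Faou~\cite{bf} proved stability of slow solitons for
up to $O(\eps^{-2})$ diffraction lengths, and noted that exponentially
long stability is expected. Even for immobile solitons, the energy
method applies in the semi-infinite gap~\cite{iw}, whereas in finite
gaps asymptotic and numerical studies find instabilities~\cite{psk,hay}.

In this Letter, we prove that gap solitons can be generated and steered
over {\em exponentially long distances} in the full continuous model,
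with all bands retained. The beams have finite power, and the estimate
holds for an open set of inputs. The main step is to show that every
linear instability of such a soliton, including those caused by
inter-band coupling, is exponentially weak.

We describe the beam by the paraxial equation
\begin{equation}\label{nls}
 iE_z+E_{xx}+{\cal F}(x,|E|^2)E=0 .
\end{equation}
The real function ${\cal F}(x,I)$ is even and $\pi$-periodic in $x$, and
analytic for small $|{\rm Im}\,x|$ and $|I|$. We write
${\cal F}=-V(x)+f(x,I)$, with $f=\sum_{j\ge1}f_j(x)I^j$ and $f_1>0$.
After rescaling and a shift by half a period, the model of
Ref.~\cite{neshev} has
\begin{equation}\label{sbn}
 {\cal F}=-\frac{g}{1+\sin^2x+I},\qquad
 g=\frac{\gamma d^2}{\pi^2D}\simeq15.03,
\end{equation}
for its parameters $\gamma=5.31$, $d=22.2$, and $D\simeq17.64$. Below,
$\|\cdot\|$ is the $L^2$ norm and integrals over a period are averages.
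Positive constants $c,C$ are independent of $\eps$ and may change from
line to line.

Linear Bloch waves are eigenfunctions of $H(q)=-(\partial_x+iq)^2+V$ on
periodic functions. The eigenvalues $\mu_1(q)\le\mu_2(q)\le\ldots$ are
the propagation constants with reversed sign. They are the roots of
$\Delta(\mu)=\cos\pi q$, where the Hill discriminant $\Delta$ is entire
of order $1/2$~\cite{eastham}. Inside the spectrum, the extended
wavenumber $k(\mu)$ obeys the Herglotz representation~\cite{herglotz}
\[
 k'(\mu)=\frac1\pi\int_{\rm gaps}\frac{{\rm Im}\,k(t)}{(t-\mu)^2}\,dt ,
\]
the semi-infinite gap included. Thus $k'''>0$, and on each bounded
component of the spectrum the group speed $1/k'$ rises from zero at both
edges to a single nondegenerate maximum. Every edge $e$ of an open gap
therefore starts a branch $(q_e(v),\mu_e(v))$ that is analytic in the
group velocity $v$ for $|v|<v_e\le\infty$. Near a finite end it is
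analytic in $\sqrt{v_e-|v|}$. These branches and their ends contain all
Bloch waves.

Let $\mu_*$ be an edge with a gap below it and a band above it. Denote
its branch by $(\kappa(v),\mu(v))$, $|v|<v_*$. Our only spectral
assumption is
\begin{equation}\label{edge}
 \mu_j(q)+\mu_l(q)\ne2\mu_*\quad\mbox{for } q=0,1,
\end{equation}
unless both terms equal $\mu_*$.

We call a velocity $v$ {\em regular} if $\mu$ is a simple eigenvalue of
$H(\kappa)$ and no phase-matched sideband travels with the soliton. The
latter means that if $(\kappa\pm p,\mu\pm\Omega)$ are both Bloch waves
and one of them has group velocity $v$, then $\Omega=0$ and
$p\in2\mathbb Z$.

{\em Under condition~(\ref{edge}), all velocities $|v|<v_*$ are regular
except for isolated nonzero values.} Indeed, a co-moving sideband lies on
a branch $e\ne\mu_*$, and it requires
\[
 \Delta\big(2\mu(v)-\mu_e(v)\big)=\cos\pi\big(2\kappa(v)-q_e(v)\big).
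\]
Since the spectrum is bounded below, only finitely many $e$ matter on a
compact set of $v$. By~(\ref{edge}), each such equation fails at $v=0$.
By analyticity its roots are isolated, also at $\pm v_e$. A double
eigenvalue requires an integer $\kappa$ and $v\ne0$, which again gives
isolated values.

Let $\psi$ be the normalized Bloch function at $(\kappa,\mu)$, with real
Fourier coefficients. Put $\eta=dv/d\kappa>0$ and
$\Gamma=\int f_1|\psi|^4$. The usual soliton envelope~\cite{sipe} is
\[
 A(X)=\sqrt{2/\Gamma}\;{\rm sech}\big(\sqrt{2/\eta}\,X\big),
\]
which solves $-\eta A''/2+A=\Gamma A^3$. We construct below a corrected
profile $U(\xi,x)$, periodic in $x$, and the beam
\begin{equation}\label{beam}
 E_s=U(x-vz-x_0,x)\,e^{i\kappa x-i(\mu-\eps^2)z},
\end{equation}
with arbitrary $x_0$. Replacing $U$ by $\eps A(\eps\xi)\psi(x)$ changes
$E_s$ by $O(\eps^2)$ uniformly and by $O(\eps^{3/2})$ in
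$H^1(\mathbb R)$. The power is thus
$2\eps\sqrt{2\eta}/\Gamma+o(\eps)$. Our main result is the following.

{\em For every compact set of regular velocities there are
$\eps_0,c,C>0$ with this property. If $\eps<\eps_0$,
$\delta\ge e^{-c/\eps}$, and $\|E(0)-E_s(0)\|_{H^1}\le\eps\delta$, then
the solution of Eq.~(\ref{nls}) exists and satisfies}
\begin{equation}\label{main}
\begin{gathered}
 \|E(z)-E_s(z)\|_{H^1}\le C\eps\delta\,(1+\eps^2z)^3\\
 \mbox{\em for}\quad 1\le1+\eps^2z\le c\,\delta^{-1/7}.
\end{gathered}
\end{equation}
On this whole interval the pointwise error is $O(\delta^{4/7})$ relative
to the soliton amplitude. For the input $E_s(0)$, the distance is
exponentially large and the error is exponentially small.

First, we construct $U$. Let $p$ be the wavenumber conjugate to $\xi$,
and $T(p)=H(\kappa+p)-\mu-vp$. The beam~(\ref{beam}) would be an exact
solution if $(T+\eps^2)U=f(x,|U|^2)U$. We solve instead
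\begin{equation}\label{trunc}
 (T+\eps^2)U=\chi\,f(x,|U|^2)U,\qquad U=\chi U,
\end{equation}
where $\chi$ projects onto $|p|\le p_0$, and $p_0$ is small but
independent of $\eps$. A similar truncation is used in Ref.~\cite{bf},
and the reduction to the envelope follows a standard
pattern~\cite{du}. For $|p|\le p_0$, the operator $T(p)$ has a simple
eigenvalue $\omega(p)=\eta p^2/2+O(p^3)\ge\eta p^2/4$, with analytic
eigenfunction $\psi_p$ and projector $\Pi_p$. The rest of its spectrum is
bounded away from zero.

For small $\sigma>0$, let $\cal Y$ be the algebra of functions
$\sum c_me^{2imx}$ with norm $\sum e^{\sigma|m|}|c_m|$. It contains $V$,
and $\|f_j\|_{\cal Y}\le C^j$. The operator $T(p)$ has compact resolvent
on ${\cal Y}\subset L^2$, so the spectral splitting above holds in
$\cal Y$ too. Write $U=\eps u(\eps\xi,x)$ with
$u=\int\hat u(s)e^{isX}ds$, and set
\[
 \|u\|_\sigma=\big\|e^{\sigma|s|}\|\hat u(s)\|_{\cal Y}\big\|_{L^1\cap L^2}.
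\]
By Young's inequality this is an algebra norm. We work with functions
whose Fourier coefficients are real. Equation~(\ref{trunc}) becomes
$u=K_\eps N_\eps(u)$, where
\begin{align*}
 K_\eps(s)&=\chi(\eps s)\,\eps^2\,[T(\eps s)+\eps^2]^{-1},\\
 N_\eps(u)&=\textstyle\sum_j\eps^{2j-2}f_j|u|^{2j}u .
\end{align*}
For $|\eps s|\le p_0$ we have
$K_\eps=\Pi_{\eps s}/[1+\eps^{-2}\omega(\eps s)]+O(\eps^2)$. Since
$|s|/(1+s^2)$ and $|s|^3/(1+s^2)^2$ are bounded, this differs from
$K_0=\Pi_0/(1+\eta s^2/2)$ by $O(\eps)$, uniformly in $s$. For
$|\eps s|>p_0$, $K_0$ is itself $O(\eps^2)$. Also,
$N_\eps-N_0=O(\eps^2)$ in $C^1$ on bounded sets.

At $\eps=0$ there is the solution $A\psi$, whose norm is finite for
small $\sigma$. Because $K_0$ maps into functions $\alpha(X)\psi$, it
suffices to invert the linearization $1-K_0N_0'(A\psi)$ on them. There it
is the identity minus a compact operator, since convolution with
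$\widehat{A^2}$ is followed by a decaying multiplier. A null vector obeys
$L_+{\rm Re}\,\alpha=L_-{\rm Im}\,\alpha=0$, where
\[
 L_\pm=-\tfrac\eta2\partial_X^2+1-(2\pm1)\Gamma A^2 .
\]
The kernels of $L_+$ and $L_-$ are spanned by $A'$ and $A$. Both are
excluded, as ${\rm Re}\,\alpha$ is even and ${\rm Im}\,\alpha$ is odd.
The contraction principle now gives a solution with
$\|u-A\psi\|_\sigma\le C\eps$.

For any $w(X,x)$, the norm $\|w\|_{\sigma/2}$ controls the suprema over
$x$ of $|w|$, $|w_X|$, and $|w_x|$ in both $L^2_X$ and $L^\infty_X$. This
gives the estimates stated after Eq.~(\ref{beam}). The term omitted in
Eq.~(\ref{trunc}) has $|s|>p_0/\eps$, so passing from $\sigma$ to
$\sigma/2$ gains a factor $e^{-\sigma p_0/2\eps}$. Hence $E_s$ solves
Eq.~(\ref{nls}) up to a residual $R$ with
\begin{equation}\label{res}
 \|R(z)\|_{H^1}\le e^{-c_1/\eps}\quad\mbox{for all }z .
\end{equation}

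Next, we study perturbations $w\,e^{i\kappa x-i(\mu-\eps^2)z}$ of $E_s$.
In the linear approximation,
\begin{equation}\label{lin}
 iw_z=[-(\partial_x+i\kappa)^2+V-\mu+\eps^2]w-aw-b\bar w,
\end{equation}
with $a=f+|U|^2f_I$ and $b=U^2f_I$. The coefficients become independent
of $z$ if $\xi$ and $x$ are treated as separate coordinates on a
cylinder. The pair $\Phi=(\Phi_+,\Phi_-)$ representing $(w,\bar w)$ then
obeys $i\Phi_z=S\cL\Phi$. Here $S={\rm diag}(1,-1)$, and $\cL=\cL_0+B$ is
self-adjoint, with
\[
 \cL_0=\begin{pmatrix}T(p)&0\\0&\overline{T(-p)}\end{pmatrix}+\eps^2,
 \quad B=-\begin{pmatrix}a&b\\ \bar b&a\end{pmatrix}.
\]
Put $\rho(\xi)=\sup_x|U|$. The bound on $\|u\|_\sigma$ gives
\begin{gather}
 |B|\le C\rho^2,\quad \rho\le C\eps,\quad \|\rho\|^2\le C\eps,
 \label{rho}\\
 \int e^{\sigma|p|/\eps}\sup_x|\hat B(p,x)|\,dp\le b_0\eps^2 .
 \label{Bhat}
\end{gather}
In particular, $\|B\|\le b_0\eps^2$. We claim that {\em if
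$(\cL-\lambda S)\Phi=F$ and $y={\rm Im}\,\lambda\ge e^{-c_2/\eps}$, then}
\begin{equation}\label{resolv}
 \|\Phi\|\le C\,(y^{-1}+\eps^2y^{-2})\,\|F\| .
\end{equation}
For $y\ge2b_0\eps^2$ the inverse exists and has norm at most $2/y$,
because $S\cL_0$ is self-adjoint. By continuation,~(\ref{resolv}) then
excludes all spectrum with growth rate above $e^{-c_2/\eps}$. It remains
to prove $\|\Phi\|\le C\eps^2y^{-2}\|F\|$ for $y\le2b_0\eps^2$. We cut
the $p$ axis into pieces, prove this bound on each, and show that the
pieces barely interact.

Let $\Omega(p)={\rm Re}\,\lambda+vp$. Up to $O(\eps^2)$ and complex
conjugation, the two blocks of $\cL_0-\lambda S$ are
$H(\kappa\pm p)-\mu\mp\Omega(p)$. Their eigenvalues form analytic curves
in $p$. None is constant, and a slope vanishes exactly when the
corresponding Bloch wave has velocity $v$. The spectra depend only on
$(p\bmod2,\Omega,v)$. If $|\Omega|$ exceeds a fixed $\Omega_1$, one block
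is at least $1$, and the remaining parameters form a compact set. We can
therefore cut the axis into intervals $J$ of three types, with all bounds
uniform:

(i) one block has a bounded inverse on $J$;

(ii) $J$ is short, and each eigenvalue curve has either its value or its
slope bounded away from zero on $J$;

(iii) $J=[2l-p_0,2l+p_0]$ for an integer $l$ with $|\Omega(2l)|\le r_0$,
where $r_0\ll p_0^2$ is fixed.

Moreover, both blocks have bounded inverses within a fixed distance $d_0$
of every cut. To obtain this partition, first remove all intervals of
type (iii), whose ends have the stated property. On the remainder,
$(p\bmod2,\Omega)$ stays away from $(0,0)$. At each remaining point,
either one block has a uniformly bounded inverse, or all sufficiently
small eigenvalues have slopes bounded away from zero. Otherwise a limit
point would contradict the regularity of $v$. By compactness again, every
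interval of a fixed small length with $|\Omega|\le\Omega_1+1$ contains a
point where both inverses are uniformly bounded. Cutting at these points
leaves short pieces of types (i) and (ii), and possibly unbounded pieces
of type (i).

Consider now the equation with $\cL$ replaced by $\cL_J=1_J\cL1_J$. Its
imaginary part gives
\begin{equation}\label{charge}
 y\,|\ip{S\Phi}{\Phi}|\le\|F\|\|\Phi\| .
\end{equation}
In case (i), we need only that one block, say the second, has an inverse
of norm at most $(4b_0\eps^2)^{-1}$. Then
$\|\Phi_-\|\le\|\Phi\|/4+\|F\|/2y$. Since
$\|\Phi\|^2=\ip{S\Phi}{\Phi}+2\|\Phi_-\|^2$, Eq.~(\ref{charge}) yields
$\|\Phi\|\le2\|F\|/y$.

In case (ii) resonant sidebands may exist, but they leave the soliton
before they can grow. We use Kato's smoothing argument~\cite{kato}. Let
${\cal R}_J=1_J(\cL_0-\lambda S)^{-1}$, so that $\|{\cal R}_J\|\le1/y$.
The zeros of the eigenvalue curves are simple and stay away from the ends
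of $J$. Hence ${\cal R}_J(p)$ is a bounded multiplier plus a bounded
number of terms $Q_j/(p-p_j)$, with bounded residues and nonreal poles.
Each such term is a convolution in $\xi$ with a one-sided exponential,
which is bounded uniformly in $y$. By~(\ref{rho}),
\[
 \|\rho{\cal R}_J\rho\|\le C\sup\rho^2+C\|\rho\|^2\le C\eps .
\]
Multiplying $\Phi={\cal R}_JF-{\cal R}_JB\Phi$ by $\rho$ gives
$\|\rho\Phi\|\le2\|\rho{\cal R}_JF\|\le C\eps\|F\|/y$. Substituting back
gives $\|\Phi\|\le C\eps^2y^{-2}\|F\|$.

In case (iii), conjugation by $e^{2il(\xi-x)}$ replaces $\lambda$ by
$\lambda+2lv$, so we may take $l=0$. If
$4b_0\eps^2\le|{\rm Re}\,\lambda|\le r_0$, the argument for case (i)
applies because $\omega\ge0$. Otherwise put $M=\cL_J/\eps^2$,
$G=F/\eps^2$, $\zeta=\lambda/\eps^2$, and $t={\rm Im}\,\zeta$, so that
$t\le|\zeta|\le C$. We must show $\|\Phi\|\le C\|G\|/t^2$.

Equation~(\ref{trunc}) is invariant under phase rotations and shifts of
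$\xi$. Therefore $M$ has the {\em exact} unit null vectors
$Z_1\propto(U,-\bar U)$ and $Z_2\propto(U_\xi,\bar U_\xi)$. They satisfy
$\ip{SZ_j}{Z_l}=0$, since $\int\partial_\xi|U|^2=0$. Write
$\Phi=\Psi+Z$, with $Z$ in their span and $\Psi$ orthogonal to it. Then
\[
 M\Psi=G+\zeta S\Phi .
\]
Let $n=\|\Psi\|+\|G\|$. Pairing this equation with $Z_1$ gives
\begin{equation}\label{constraint}
 |\ip{\Psi}{SZ_1}|\le\|G\|/t .
\end{equation}
We have $MSZ=\eps^{-2}1_J[B,S]Z=O(\|Z\|)$. Pairing with $SZ$ thus gives
$|\zeta|\|Z\|\le Cn$, and so
\begin{equation}\label{kernel}
 |\zeta|\,\|\Phi\|\le Cn .
\end{equation}
Pairing with $\Phi$ and using~(\ref{charge}), we obtain
\begin{equation}\label{upper}
 |\ip{M\Psi}{\Psi}|\le2|\zeta|\,\|G\|\|\Phi\|/t\le Cn\|G\|/t .
\end{equation}

For a lower bound, split $\Psi=\Psi_c+\Psi_f$, where $\Psi_c$ has
components along $\psi_p$ and $\bar\psi_{-p}$, and $\Psi_f$ lies in the
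other bands. There $\cL_0$ has a bounded inverse, so the equation
and~(\ref{kernel}) give $\|\Psi_f\|+\|\cL_0\Psi_f\|\le C\eps^2n$.
Consequently, $\ip{M\Psi}{\Psi}=\ip{M\Psi_c}{\Psi_c}+O(\eps^2n^2)$. Let
$\alpha_\pm(X)$ be the envelopes of $\Psi_c$, scaled to preserve the
norm, and $\alpha_{1,2}=(\alpha_+\pm\alpha_-)/\sqrt2$. The expansions
$\eps^{-2}\omega(\pm\eps s)=\frac12\eta s^2[1+O(p_0)]$,
$\psi_{\eps s}=\psi+O(\eps s)$, and $u=A\psi+O(\eps)$ give
\begin{align*}
 \ip{M\Psi_c}{\Psi_c}={}&\ip{L_+\alpha_1}{\alpha_1}
   +\ip{L_-\alpha_2}{\alpha_2}\\
  &+O(p_0+\eps)\|\alpha\|_{H^1}^2 .
\end{align*}
Weinstein~\cite{weinstein} showed that the forms of $L_+$ and $L_-$ are
coercive in $H^1$ on $\{A,A'\}^\perp$ and $\{A\}^\perp$, respectively. Up
to $O(\eps)$, these three directions are $SZ_1$, $Z_2$, and $Z_1$. We fix
$p_0$ small enough for coercivity to absorb the error term. With
$\Psi\perp Z_{1,2}$ and~(\ref{constraint}), we find
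\[
 \ip{M\Psi}{\Psi}\ge c\|\Psi\|^2-C\|G\|^2/t^2 .
\]
Comparison with~(\ref{upper}) gives $n\le C\|G\|/t$, and
then~(\ref{kernel}) gives $\|\Phi\|\le C\|G\|/t^2$.

We join the pieces by a Combes-Thomas estimate~\cite{ct} in the variable
$p$. Let $\Phi$ solve the full equation, let $d(p)$ be the distance to
the nearest cut, and define
\[
 {\cal N}=\{d<d_0\},\qquad \theta(p)=e^{\sigma\max(d_0-d(p),0)/\eps}.
\]
By~(\ref{Bhat}), $\|\theta B\theta^{-1}\|\le b_0\eps^2$. A Neumann series
shows that $1_{\cal N}(\cL-\lambda S)1_{\cal N}$ has a bounded inverse on
$\cal N$, with or without the weight $\theta$. Apply this inverse
separately to the two sources $1_{\cal N}F$ and
$-1_{\cal N}B1_{{\cal N}^c}\Phi$ of $1_{\cal N}\Phi$. As $\theta=1$
outside $\cal N$, we get
\[
 \Phi=\Phi'+\Phi'',\quad\|\Phi'\|\le C\|F\|,\quad
 \|\theta\Phi''\|\le C\|\Phi\| .
\]
If $p$ and $p'$ lie in different pieces, then $|p-p'|\ge d(p')$, and so
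$e^{\sigma|p-p'|/\eps}\theta(p')\ge e^{\sigma d_0/\eps}$. By Young's
inequality, the part of $B$ connecting different pieces therefore obeys
\[
 \|B_{\rm off}\Phi\|\le C\|F\|+Ce^{-\sigma d_0/\eps}\|\Phi\| .
\]
The direct sum of the bounds on the pieces gives
$\|\Phi\|\le C\eps^2y^{-2}\|F-B_{\rm off}\Phi\|$. With
$c_2=\sigma d_0/2$, the term containing $\|\Phi\|$ is absorbed. This
proves~(\ref{resolv}).

We now turn the resolvent bound into a growth bound, as in the
Gearhart-Pr\"uss argument~\cite{pruss}. The resolvents of $S\cL$ and
$S\cL_0$ satisfy ${\cal R}=(1-{\cal R}SB){\cal R}_0$, and
$\int\|{\cal R}_0\Phi\|^2d\,{\rm Re}\,\lambda=\pi\|\Phi\|^2/y$. For
$y>e^{-c_2/\eps}$, the Paley-Wiener and Plancherel theorems then give
\[
 \int_0^\infty\! e^{-2yz}\|\Phi(z)\|^2dz\le
 \frac Cy\Big(1+\frac{\eps^2}{y}\Big)^4\|\Phi(0)\|^2 .
\]
Take $y=1/z$ and use $\partial_z\|\Phi\|^2\le2b_0\eps^2\|\Phi\|^2$. With
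$\tau=1+\eps^2z$, it follows that
$\|\Phi(z)\|^2\le C\tau^5\|\Phi(0)\|^2$ for $z<e^{c_2/\eps}$.

The helices $\xi=x-vz-x_0$, $0\le x_0<\pi$, cover the cylinder once, and
on each of them the evolution is Eq.~(\ref{lin}). Our bound therefore
holds for the propagator of Eq.~(\ref{lin}) at almost every $x_0$, and by
continuity at every $x_0$. A change of the starting point in $z$ merely
shifts $x_0$. Further, the quadratic Hamiltonian of Eq.~(\ref{lin})
controls $\|w\|_{H^1}^2$ up to $C\|w\|^2$, and its derivative is
$-\int(a_z|w|^2+{\rm Re}\,b_z\bar w^2)=O(\eps^2)\|w\|^2$. Integrating, we
find
\begin{equation}\label{growth}
 \|w(z)\|_{H^1}\le C\tau^3\|w(0)\|_{H^1},\qquad z<e^{c_2/\eps}.
\end{equation}

The exact equation for $w$ differs from Eq.~(\ref{lin}) by the
residual~(\ref{res}) and a nonlinear remainder. The second derivative of
$f(x,|E|^2)E$ with respect to $E$ is $O(|E|)$. Thus the remainder is at
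most $C\eps\|w\|_{H^1}^2$ in $H^1$ while $\|w\|_{H^1}\le\eps$. For
$m=\sup_{[0,z]}\|w\|_{H^1}$, Duhamel's formula and~(\ref{growth}) give
\[
 m\le C_0\tau^3\big[\eps\delta+\tau\eps^{-2}(e^{-c_1/\eps}+\eps m^2)\big].
\]
Choose $c$ in~(\ref{main}) small. Then $z<e^{c_2/\eps}$,
$\tau\eps^{-2}e^{-c_1/\eps}\le\eps\delta$, and
$16C_0^2\delta\tau^7\le1$, where we may take $C_0\ge1$. The assumption
$m\le4C_0\eps\delta\tau^3$ now implies both $m\le\eps$ and the stronger
bound $m\le3C_0\eps\delta\tau^3$. Continuity and local well-posedness in
$H^1$ complete the proof of~(\ref{main}).

This estimate tells how accurately the input must be shaped. The
modulated Bloch wave $\eps A\psi e^{i\kappa x}$ has
$\delta=O(\eps^{1/2})$, and it already survives for $c\eps^{-1/14}$
diffraction lengths. The harmonics $e^{2imx}$ of $U$ represent beams with
transverse wavenumbers $\kappa+2m$. Keeping those with $|m|\le N$ gives
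$\delta=O(\eps^{-1/2}e^{-\sigma N/2})$. Thus {\em the guaranteed distance
grows exponentially with the number of input beams}, until it becomes
exponential in $1/\eps$.

We next check condition~(\ref{edge}) in the first gap, $\mu_*=\mu_2(1)$.
For $V=gV_0$, where $V_0$ has a nonzero first harmonic, it holds for all
but isolated depths $g$. Indeed, the periodic and antiperiodic
eigenvalues of each parity are analytic in $g$ and are squares of
integers at $g=0$. A resonance valid for all $g$ would need $2=j^2+l^2$.
It would then involve only the two edges of the first gap, which split at
first order in $g$.

For the experimental lattice~(\ref{sbn}) we verify the condition
directly, measuring $\mu$ from the mean $g/\sqrt2$ of $V$. The remaining
potential is $2\sum_{m\ge1}w_m\cos2mx>-3.12$, where $w_m=gr^m/\sqrt2$ and
$r=3-2\sqrt2$. Thus $w_{1,2,3,4}\simeq1.824$, $0.313$, $0.054$, $0.009$,
and $\sum w_m^2<3.428$.

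Consider the span of the cosines, or of the sines, with wavenumbers
$j,j+2,\ldots$. The first of them has the diagonal element $h=j^2\pm w_j$
and the squared coupling $\beta^2=(1\pm r^j)^2\sum w_m^2$ to the rest.
For $j=0$, these are $h=0$ and $\beta^2=2\sum w_m^2$. If the operator is
at least $h'$ on the rest, then any $m_j<\min(h,h')$ with
$(h-m_j)(h'-m_j)\ge\beta^2$ is a lower bound on the whole span. We obtain
successively
\[
\begin{array}{c|cccc}
 j& h\ge&\beta^2\le&h'&m_j\\ \hline
 3&8.94&3.47&25-3.12&8.67\\
 2&3.68&3.64&16-3.12&3.3\\
 1\ (\cos)&2.82&4.71&8.67&2.1\\
 0&0&6.86&3.3&-1.5
\end{array}
\]
By the min-max principle, $\mu_3(1)\ge8.67$, $\mu_2(0)\ge3.3$,
$\mu_*\ge2.1$, and $\mu_1(0)\ge-1.5$. The trial functions $\sin x$ and
$\cos x-0.3\cos3x$ give $\mu_1(1)<0$ and $\mu_*<2.2$. The traces on the
spans of $\{1,\cos2x-0.15\cos4x\}$ and $\{1,\sin2x\}$ are both below
$4.1$, so $\mu_1(0)+\mu_3(0)<4.1$. Altogether,
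\begin{equation}\label{check}
 \mu_1(0)+\mu_3(0)<2\mu_*<\mu_1(0)+\mu_3(1).
\end{equation}
Together with the ordering $\mu_1(0)<\mu_1(1)<\mu_*<\mu_2(0)$ and
$\mu_3(1)<\mu_4(0)$, this proves~(\ref{edge}). It also shows that the
mirror image $2\mu_*-\mu_1(0)$ of the first band edge lies inside the
third band. Such an overlap is the source of oscillatory instabilities
identified in Ref.~\cite{psk}, and our result holds in its presence.

Finally, we consider steering. A lattice with tilt $\vartheta$ is
described by ${\cal F}(x-\vartheta z,I)$, and its solutions are
$E(x-\vartheta z,z)e^{i\vartheta x/2-i\vartheta^2z/4}$. Keeping the input
beams along the Bragg directions of the untilted lattice selects
$\kappa=1-\vartheta/2$. The soliton then moves with the laboratory
velocity
\begin{equation}\label{steer}
 \vartheta+\mu_2'(1-\vartheta/2)=(1-\eta_*/2)\,\vartheta+O(\vartheta^3),
\end{equation}
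where $\eta_*=\mu_2''(1)=\pi^2/\Delta'(\mu_*)$. The point $\mu_*+1.1$
lies in the second band, where $1+\Delta\le2$. Hadamard's product for
$1+\Delta$ at this point gives
\[
 \eta_*\ge\frac{1.1\,\pi^2}{2}\prod_{j\ne2}
 \Big(1-\frac{1.1}{\mu_j(1)-\mu_*}\Big).
\]
The factor $j=1$ exceeds $1.29$, and the product of the factors $j=3,4$
exceeds $0.688$. The other denominators come in pairs, each exceeding
$l^2-5.32>l(l-2)$ with $l=5,7,\ldots$. Since $\sum1/[l(l-2)]=1/6$, these
factors contribute at least $1-2.2/6>0.633$. Hence $\eta_*>3$. For every
sufficiently small tilt, {\em the soliton moves against the lattice by
more than half of the lattice displacement}. All small velocities are
regular, so by~(\ref{main}) it holds this course over an exponentially
long distance.

In conclusion, we have proved that gap solitons with independently chosen
small power and regular velocity can be generated and steered over
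exponentially long distances, including anomalous steering in the lattice
of Ref.~\cite{neshev}. Asymptotic theory predicts exponentially small but
nonzero growth rates~\cite{psk,hay}, which suggests, without proving,
that the form of this distance is optimal. We have not estimated $\eps_0$
and $c$, so the result does not certify a particular experimental power.
It also requires a shaped input, and does not cover a bare pair of
Gaussian beams, which misses a fixed fraction of the soliton profile.

\end{sloppy}
\end{document}
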